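\documentclass[11pt,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\Om}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\dl}[1]{\mathcal{#1}}
\newcommand{\Dnr}{\mathsf{DL}_{\mathsf{nr}}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\Zero}{\mathsf{Zero}}
\newcommand{\Keep}{\mathsf{Keep}}
\newcommand{\Flip}{\mathsf{Flip}}
\newcommand{\Split}{\mathsf{Split}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EXP}{\textnormal{\textsc{ExpTime}}}
\newcommand{\TEXP}{\textnormal{\textsc{2ExpTime}}}
\newcommand{\NEXP}{\textnormal{\textsc{NExpTime}}}
\newcommand{\CONEXP}{\textnormal{\textsc{coNExpTime}}}

\begin{document}

\title{Travelling Light Without Beth and Craig:\\
Short Proofs for Description Logics with\\
Nominals and Role Inclusions}
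\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Artale, Jung, Mazzullo, Ozaki, and Wolter proved that the existence of
interpolants and of explicit definitions is \TEXP-complete in twelve
description logics with nominals or role inclusions, from $\dl{ALCO}$ and
$\dl{ALCH}$ up to $\dl{ALCHOI}^u$. We give a short proof of this theorem.
For the upper bound, we replace mosaic elimination by five axiom schemes that
reduce the problem to ordinary satisfiability, at exponential cost. For the
lower bound, we store the tape of an alternating Turing machine in a single
bisimulation class, one cell per element. This needs only one counter, and
the same model works with and without inverse roles and the universal role.
The method also yields the \CONEXP-completeness results for ontologies
without concept inclusions.
\end{abstract}

\section{Introduction}

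In a logic with the \emph{Craig interpolation property}, every valid
implication passes through a formula that uses only the symbols common to its
two sides~\cite{Craig}. Whether an interpolant or an explicit definition exists
is then a question of entailment. This is the case for the description logic
(DL) $\dl{ALC}$, but it ceases to be so when nominals or role inclusions are
added~\cite{CFS}. Let $\Dnr$ consist of $\dl{ALCO}$, $\dl{ALCH}$, $\dl{ALCHO}$,
and their extensions by inverse roles, the universal role, or both. The main
theorem of Artale et al.~\cite{AJMOW} determines the complexity of the two
existence problems for these twelve logics.

\begin{theorem}\label{thm:main}
For every $\Lm\in\Dnr$, the existence of $\Lm$-interpolants and the existence
of explicit $\Lm$-definitions under an ontology are \TEXP-complete.
\end{theorem}

The purpose of this article is to give a simpler proof. Our starting point is
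the usual one: there is no interpolant exactly when the premise and the negated
conclusion hold at bisimilar elements of two models. We think of the
bisimulation classes as \emph{colours}.

\paragraph{Upper Bound.}
The colours are themselves the elements of an interpretation. Label each colour
with the types that carry it, using exponentially many concept names. The
labelled interpretations that arise from pairs of models can then be described
by an ontology, to which the standard \EXP{} satisfiability test applies. The
proof in~\cite{AJMOW} instead develops an elimination procedure for pairs of
sets of types, with coherence relations between such pairs and an outer
enumeration of the possible placements of the nominals. We need none of these.

\paragraph{Lower Bound.}
The reduction in~\cite{AJMOW} writes each configuration of a Turing machine
along a path of length $2^n$. It uses three counters and a system of travelling
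markers to compare consecutive configurations, and its models have to be
rebuilt for role inclusions and adjusted for inverse roles. In our reduction a
configuration is one colour and a machine step is one edge. Each element knows
one tape cell and its offset from the head. The element at offset $0$ chooses
the transition, and bisimilarity forces the other elements to follow. As the
cells update themselves, no configurations have to be compared. The cases of
nominals and of role inclusions differ in one line of the ontology.

\medskip
The same tools give the second theorem of~\cite{AJMOW} with little extra work.

\begin{theorem}\label{thm:second}
Both existence problems are \CONEXP-complete for $\dl{ALCO}$ and $\dl{ALCHO}$
with the empty ontology, and for $\dl{ALCH}$, $\dl{ALCHI}$, and $\dl{ALCHO}$
with ontologies that consist of role inclusions.
\end{theorem}

\paragraph{Overview of the Paper.}
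Section~\ref{sec:related} discusses earlier work, and
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:results} defines the
decision problems, states the results precisely, and proves the
characterization by colours. Sections~\ref{sec:upper} and~\ref{sec:lower} prove
the two halves of Theorem~\ref{thm:main}. Section~\ref{sec:without} proves
Theorem~\ref{thm:second} and is not needed for Theorem~\ref{thm:main}.

\section{Related Work}\label{sec:related}

All complexity results in this article are due to Artale et al.~\cite{AJMOW}.
We contribute new proofs and use none of their results. Later treatments of the
upper bound continue to rely on mosaic elimination. The survey by Jung,
Koopmann, and Knorr~\cite{JKK} presents it for $\dl{ALCO}$. Jung,
Ko{\l}odziejski, and Wolter simplify it for $\dl{ALCH}$, where single sets of
types suffice~\cite{JKW25}, and lift it to sets of mosaics in order to compute
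interpolants in hybrid logics~\cite{JKW26}. We are not aware of an earlier
simplification of the \TEXP{} lower bound.

Several of our ingredients are borrowed. Lemma~\ref{lem:reduce} is Craig's
derivation of Beth's theorem~\cite{Craig}. Lemma~\ref{lem:witness} is the
standard bisimulation criterion, with its standard proof; see~\cite{AJMOW,KWZ}.
The labels of a colour in Section~\ref{sec:upper} amount to a mosaic, and the
models that we build from them have the same kind of domain as those
in~\cite{AJMOW}. Introducing a predicate for each type is familiar from
translations of DLs into disjunctive datalog~\cite{BCLW}.

For the lower bounds, we take from~\cite{AJMOW} the idea of forcing
exponentially many bisimilar elements, by a loop on a nominal or by a common
subrole of two roles, and of making each of them responsible for one tape cell.
Checking a public sequence of moves against one privately held cell is in the
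spirit of Reif's lower bounds for games of incomplete information~\cite{Reif}.
The hiding of concept names in Corollary~\ref{cor:nominal} and the two tree
gadgets in Section~\ref{sec:without-lower} are adapted from~\cite{AJMOW}.

\section{Preliminaries}\label{sec:prelim}

We use the standard syntax and semantics of DLs~\cite{BHLS}. A \emph{role} is a
role name $r$, its inverse $r^-$, or the universal role $u$, which relates any
two elements of an interpretation. \emph{Concepts} of $\dl{ALCHOI}^u$ are built
from $\top$, concept names, and nominals $\{a\}$ by $\neg$, $\sqcap$, and
$\exists r$ for roles $r$. The other connectives are abbreviations, and
$\forall r^k$ and $\exists r^k$ denote $k$-fold iteration. The \emph{depth} of a
concept is its nesting depth of existential restrictions. An \emph{ontology} is
a finite set of concept inclusions (CIs) $C\sqsubseteq D$ and role inclusions
(RIs) $r\sqsubseteq s$ with $r,s\neq u$. In the name of a logic, $\dl{H}$,
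$\dl{O}$, $\dl{I}$, and $u$ indicate that RIs, nominals, inverse roles, and the
universal role are available.

A \emph{signature} $\Sigma$ is a finite set of concept, role, and individual
names, and $\sig(X)$ is the signature of $X$. Individual names are ignored if
the logic has no nominals. An \emph{$\Lm(\Sigma)$-concept} is an $\Lm$-concept
whose names are all in $\Sigma$. The \emph{$\Sigma$-atoms} are the concept
names in $\Sigma$ and the nominals $\{a\}$ with $a\in\Sigma$. The
\emph{$\Sigma$-roles} are the role names in $\Sigma$, their inverses if $\Lm$
has inverse roles, and $u$ if $\Lm$ has the universal role.

Besides the complexity of alternating Turing machines, the proof of
Theorem~\ref{thm:main} uses two standard facts.
\begin{description}
\item[(F1)] Satisfiability of a concept under an ontology in $\dl{ALCHOI}^u$ is
in \EXP. Indeed, the standard translation yields a guarded sentence with
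constants and two variables, and satisfiability of guarded sentences with
constants and boundedly many variables is in \EXP~\cite{CF}.
\item[(F2)] Concepts and ontologies are first-order, so compactness applies and
every interpretation has an $\omega$-saturated elementary extension~\cite{CK}.
In such an extension, if every finite subset of a set of concepts holds at some
$s$-successor of an element $e$, then so does the whole set.
\end{description}

\section{Main Results}\label{sec:results}

Fix $\Lm\in\Dnr$. All inputs to the following problems are formulated in $\Lm$.

\begin{definition}
\emph{Generalized interpolant existence} asks, given $\Om,C_1,C_2,\Sigma$,
for an $\Lm(\Sigma)$-concept $E$ with $\Om\models C_1\sqsubseteq E$ and
$\Om\models E\sqsubseteq C_2$. \emph{Interpolant existence} is the special case
with $\Om=\Om_1\cup\Om_2$ and $\Sigma=\sig(\Om_1,C_1)\cap\sig(\Om_2,C_2)$, for
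given $\Om_1,\Om_2$. \emph{Definition existence} asks, given
$\Om,C,C_0,\Sigma$, for an $\Lm(\Sigma)$-concept $E$ with
$\Om\models C\sqsubseteq(C_0\leftrightarrow E)$, called a \emph{definition of
$C_0$ under $\Om$ and $C$}.
\end{definition}

We prove Theorems~\ref{thm:main} and~\ref{thm:second} for all three problems.
By the next lemma, it suffices to prove upper bounds for the first and lower
bounds for the last.

\begin{lemma}\label{lem:reduce}
Definition existence reduces to interpolant existence in polynomial time. The
reduction preserves the properties that the ontology is empty and that it
consists of RIs.
\end{lemma}

\begin{proof}
By conjoining tautologies to $C$, assume $\Sigma\subseteq\sig(C)$. Let a prime
denote the renaming of all names outside $\Sigma$ to fresh ones. Take
$\Om_1=\Om$, $\Om_2=\Om'$, $C_1=C\sqcap C_0$, and $C_2=C'\to C_0'$. The shared
signature is $\Sigma$. An $\Lm(\Sigma)$-concept $E$ is a definition iff
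\[
\Om\models C\sqcap C_0\sqsubseteq E
\quad\text{and}\quad
\Om\models E\sqsubseteq (C\to C_0).
\]
Priming the second entailment shows that a definition is an interpolant.
Conversely, an interpolant satisfies both entailments, since a model of $\Om$
becomes a model of $\Om\cup\Om'$ when primed names are interpreted like their
originals. \qed
\end{proof}

Call an $\Lm(\Sigma)$-concept $E$ a \emph{separator} for $C_1,C_2$ under $\Om$
if $\Om\models C_1\sqsubseteq E$ and $\Om\models C_2\sqsubseteq\neg E$. The
interpolants for $C_1\sqsubseteq C_2$ are the separators for $C_1,\neg C_2$.
The definitions of $C_0$ under $\Om$ and $C$ are the separators for
$C\sqcap C_0$, $C\sqcap\neg C_0$.

\begin{definition}
A \emph{colouring} of interpretations $\I_1,\I_2$ assigns colours to their
elements so that any two elements of the same colour, from the same
interpretation or not,
\begin{description}
\item[(C1)] satisfy the same $\Sigma$-atoms, and
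\item[(C2)] have the same set of colours among their $s$-successors, for every
$\Sigma$-role $s$.
\end{description}
A \emph{witness} for $C_1,C_2$ consists of models $\I_1,\I_2$ of $\Om$, a
colouring, and elements $d_1\in C_1^{\I_1}$ and $d_2\in C_2^{\I_2}$ of the same
colour.
\end{definition}

In other words, a colouring is a bisimulation that is an equivalence relation.

\begin{lemma}\label{lem:witness}
$C_1,C_2$ have no separator under $\Om$ iff they have a witness.
\end{lemma}

\begin{proof}
``$\Leftarrow$''. By induction on concepts, (C1) and (C2) imply that elements
of the same colour satisfy the same $\Lm(\Sigma)$-concepts. So none of these
separates $d_1$ from $d_2$.

``$\Rightarrow$''. Let $\Phi$ be the set of $\Lm(\Sigma)$-concepts $E$ with
$\Om\models C_1\sqsubseteq E$. It is closed under conjunction and contains no
separator. By compactness, $\Phi\cup\{C_2\}$ holds at an element $d_2$ of a
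model $\I_2$ of $\Om$. Let $\Psi$ be the set of $\Lm(\Sigma)$-concepts true at
$d_2$. For $E\in\Psi$ we have $\neg E\notin\Phi$, so $C_1\sqcap E$ is
satisfiable under $\Om$. By compactness again, $\Psi\cup\{C_1\}$ holds at an
element $d_1$ of a model $\I_1$ of $\Om$.

By (F2), assume that both models are $\omega$-saturated. Colour each element
with the set of $\Lm(\Sigma)$-concepts it satisfies. Then $d_1,d_2$ have colour
$\Psi$, and (C1) holds. For (C2), let $d,e$ have the same colour and let $d$
have an $s$-successor of colour $c$. Then $d$, and hence $e$, satisfies
$\exists s.E$ for all $E\in c$. As $c$ is closed under conjunction, (F2) gives
an $s$-successor of $e$ of colour $c$. \qed
\end{proof}

\section{Upper Bound With Ontology}\label{sec:upper}

We construct an ontology that describes the colours of a witness. Fix
$\Om,C_1,C_2,\Sigma$, of total size $N$. Let $\Xi$ consist of the
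$\Sigma$-atoms and all subconcepts of $\Om$, $C_1$, and $C_2$. The \emph{type}
of an element of a model of $\Om$ is the set of concepts in $\Xi$ that it
satisfies; there are at most $2^N$ types. For a role $r$, possibly $u$, write
$t\to_r t'$ if some model of $\Om$ has an $r$-edge from an element of type $t$
to an element of type $t'$. The following properties are immediate.
\begin{description}
\item[(T1)] $t\to_r t'$ iff $t'\to_{r^-}t$. If $r\sqsubseteq s$ is in $\Om$,
then $t\to_r t'$ implies $t\to_s t'$.
\item[(T2)] If $t\to_r t'$, $C\in t'$, and $\exists r.C\in\Xi$, then
$\exists r.C\in t$.
\item[(T3)] If $t\to_u t'$ and some nominal is in both $t$ and $t'$, then
$t=t'$.
\end{description}

For $i\in\{1,2\}$ and each type $t$, take a concept name $X^i_t$, to be read as
``some element of $\I_i$ with type $t$ has this colour''. For each nominal
$\{a\}\in\Xi$, take individual names $a_1,a_2$ for the colours of $a^{\I_1}$
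and $a^{\I_2}$. The $\dl{ALCHOI}^u$-ontology $\Om^*$ consists of the RIs of
$\Om$ and the following axioms, for all $i,j\in\{1,2\}$ and types $t,t'$:
\begin{align*}
X^i_t\sqcap X^j_{t'} &\sqsubseteq \bot
  &&\text{if $t,t'$ disagree on a $\Sigma$-atom,} \tag{U1}\\
X^i_t &\sqsubseteq \forall u.\neg X^i_{t'}
  &&\text{unless $t\to_u t'$,} \tag{U2}\\
\{a_i\} &\equiv \textstyle\bigsqcup_{t:\,\{a\}\in t}X^i_t
  &&\text{for $\{a\}\in\Xi$,} \tag{U3}\\
X^i_t &\sqsubseteq \exists r.\textstyle\bigsqcup_{t':\,t\to_r t',\,C\in t'}X^i_{t'}
  &&\text{for $\exists r.C\in t$,} \tag{U4}\\
X^i_t &\sqsubseteq \forall s.\textstyle\bigsqcup_{t':\,t\to_s t'}X^i_{t'}
  &&\text{for $\Sigma$-roles $s$.} \tag{U5}
\end{align*}
Let $C^*=\big(\bigsqcup_{t:\,C_1\in t}X^1_t\big)\sqcap
\big(\bigsqcup_{t:\,C_2\in t}X^2_t\big)$.

\begin{lemma}\label{lem:upper}
$C_1,C_2$ have a witness iff $C^*$ is satisfiable under $\Om^*$.
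\end{lemma}

\begin{proof}
``$\Rightarrow$''. Given a witness, let $\J$ have the colours in use as its
domain. For each role name $r$, put an $r$-edge from $c$ to $c'$ if $\I_1$ or
$\I_2$ has an $r$-edge from an element of colour $c$ to one of colour $c'$.
Interpret $X^i_t$ and $a_i$ as described above. Then the colour of $d_1$ and
$d_2$ satisfies $C^*$. The RIs and (U2)--(U4) hold by construction, and (U1)
holds by (C1).

For (U5), let $d$ be an element of $\I_i$ with type $t$ and colour $c$, and let
$c'$ be an $s$-successor of $c$ in $\J$. Then $d$ has an $s$-successor $d'$ of
colour $c'$. For $s\neq u$, this is (C2). For $s=u$, (C2) applied to $d_1,d_2$
shows that every colour occurs in both models. The type $t'$ of $d'$ satisfies
$t\to_s t'$ and $c'\in(X^i_{t'})^\J$, as required.

\smallskip
``$\Leftarrow$''. Let $\J$ be a model of $\Om^*$ with $c_0\in(C^*)^\J$. Define
$\I_i$ on the domain $\{(c,t)\mid c\in(X^i_t)^\J\}$. Put $(c,t)$ into a concept
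name $A$ iff $A\in t$, and for role names $r$ let
\[
((c,t),(c',t'))\in r^{\I_i}
\quad\text{iff}\quad
(c,c')\in r^\J\text{ and }t\to_r t'. \tag{$*$}
\]
Then $(*)$ also holds for inverse roles, by (T1), and for $u$, by (U2). For a
nominal $\{a\}\in\Xi$, (U3) shows that there is a pair $(c,t)$ with
$\{a\}\in t$ and that all such pairs have $c=a_i^\J$. By (U2) and (T3), the
pair is unique; let it be $a^{\I_i}$. Other individual names are interpreted
arbitrarily.

We claim that, for all $C\in\Xi$,
\[
(c,t)\in C^{\I_i}\quad\text{iff}\quad C\in t. \tag{$**$}
\]
This is an induction on $C$ in which only the case $\exists r.D$ needs an
argument. If $\exists r.D\in t$, then (U4) and $(*)$ give an $r$-successor
$(c',t')$ with $D\in t'$. Conversely, if there is such a successor, then
$t\to_r t'$ by $(*)$, and so $\exists r.D\in t$ by (T2).

Every type comes from a model of $\Om$, so $\I_i$ satisfies the CIs of $\Om$ by
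$(**)$. It satisfies the RIs by $(*)$ and (T1), because $\J$ does. Give $(c,t)$
the colour $c$. Then (C1) follows from (U1) and $(**)$. For a $\Sigma$-role
$s$, (U5) and $(*)$ show that the colours of the $s$-successors of $(c,t)$ are
exactly the $s$-successors of $c$ in $\J$. This set depends only on $c$, which
proves (C2). Finally, $c_0\in(C^*)^\J$ and $(**)$ provide elements of
$C_1^{\I_1}$ and $C_2^{\I_2}$ with colour $c_0$. \qed
\end{proof}

Identify $t\subseteq\Xi$ with the conjunction of its members and of the
negations of the other members of $\Xi$. Then $t$ is a type iff it is
satisfiable under $\Om$, and $t\to_r t'$ iff $t\sqcap\exists r.t'$ is. By (F1),
we can therefore compute $\Om^*$ and $C^*$ in exponential time. They have size
$2^{O(N)}$, so (F1) decides in time $2^{2^{O(N)}}$ whether $C^*$ is satisfiable
under $\Om^*$. With Lemmas~\ref{lem:witness} and~\ref{lem:upper}, this proves
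the upper bound in Theorem~\ref{thm:main}.

\section{Lower Bound With Ontology}\label{sec:lower}

We reduce from alternating Turing machines. It is convenient to keep the head
at position $0$ of a circular tape and to shift the tape instead.

A \emph{machine} $M$ has a finite set $Q$ of states, each existential or
universal, an initial state $q_0$, a finite alphabet $\Theta$ that is disjoint
from $Q$ and contains a blank $\Box$, and a set
$T\subseteq Q\times\Theta\times Q\times\Theta\times\{-1,1\}$ of transitions.
Let $n\geq1$ and $Z=\mathbb{Z}/2^n\mathbb{Z}$. A \emph{configuration} is a pair
$(q,\tau)$ with $q\in Q$ and $\tau\colon Z\to\Theta$. A transition
$\delta=(q,\sigma,q',\sigma',\eps)$ \emph{applies} to $(q,\tau)$ if
$\tau(0)=\sigma$. It then leads to the successor $(q',\tau')$ with
\[
\tau'(\eps)=\sigma',\qquad \tau'(x+\eps)=\tau(x)\quad\text{for }x\neq0.
\]
Let $T(q,\sigma)$ be the set of transitions that begin with $q,\sigma$. A set
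$S$ of configurations is \emph{closed} if it contains some successor of each of
its existential members and all successors of each of its universal members.
We say that $M$ \emph{accepts} if some closed set contains the configuration
$\alpha_0$ with state $q_0$ and blank tape.

Given $M$ and $n$ in unary, it is \TEXP-hard to decide whether $M$ accepts.
Indeed, every language in \TEXP{} is decided by a one-tape alternating machine
that uses exponential space and halts on all branches~\cite{CKS}. Let that
machine begin by writing its input, and choose $n$ so large that it never wraps
around the tape. Treat accepting states as universal and rejecting states as
existential, both without transitions. As all branches halt, acceptance in the
usual sense then coincides with ours.

\subsection{The Ontology}

We use each transition as a role name and set $\Sigma=T\cup\{r_0,r_1\}$. The
concept names are all outside $\Sigma$. They include $G$, which marks the
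elements that hold a tape cell, $A_q$ for $q\in Q$, $A_\sigma$ for
$\sigma\in\Theta$, and $P_0,\dots,P_{n-1}$. The \emph{address} of an element is
the number in $Z$ whose binary digits are given by the $P_j$, and
$\Zero=\bigsqcap_j\neg P_j$.

Adding $\eps\in\{-1,0,1\}$ to an address flips bit $j$ iff $W^\eps_j$ holds,
where $W^1_j=\bigsqcap_{k<j}P_k$, $W^{-1}_j=\bigsqcap_{k<j}\neg P_k$, and
$W^0_j=\bot$. So an element with address $x$ satisfies
\[
\Add(s,\eps)=\bigsqcap_{j<n}
\big((P_j\leftrightarrow W^\eps_j)\to\forall s.\neg P_j\big)\sqcap
\big(\neg(P_j\leftrightarrow W^\eps_j)\to\forall s.P_j\big)
\]
iff all its $s$-successors have address $x+\eps$.

The ontology $\Om$ first introduces the concept $F$ that is to be defined. If
$\Lm$ has nominals, then $F=\{b\}$. Otherwise $\Lm$ has RIs, and $F$ is a
further concept name. In the respective cases, $\Om$ contains
\[
F\sqsubseteq\exists r_0.F\sqcap\exists r_1.F
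\qquad\text{or}\qquad
F\sqsubseteq\exists r.F,\quad r\sqsubseteq r_0,\quad r\sqsubseteq r_1.
\tag{L0}
\]
Either way, every element of $F$ starts an infinite path, possibly with
repetitions, on which each step is both an $r_0$-edge and an $r_1$-edge. The
remaining axioms are
\begin{align*}
\neg F\sqcap\exists r_0.\top &\sqsubseteq G, \tag{L1}\\
G &\sqsubseteq \Add(r_i,i)\sqcap\forall r_i.(G\sqcap A_{q_0}\sqcap A_\Box),
  \tag{L2}\\
G &\sqsubseteq \Add(\delta,\eps)\sqcap\forall\delta.(G\sqcap A_{q'}),
  \tag{L3}\\
G\sqcap\Zero &\sqsubseteq \forall\delta.A_{\sigma'},\qquad
G\sqcap\neg\Zero\sqcap A_\theta\sqsubseteq\forall\delta.A_\theta,
  \tag{L4}
\end{align*}
for all $i\in\{0,1\}$, $\delta=(q,\sigma,q',\sigma',\eps)\in T$, and
$\theta\in\Theta$, together with
\[
G\sqcap\Zero\sqcap A_q\sqcap A_\sigma\sqsubseteq
\begin{cases}
\bigsqcup_{\delta\in T(q,\sigma)}\exists\delta.\top &\text{if $q$ is existential,}\\[2pt]
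\bigsqcap_{\delta\in T(q,\sigma)}\exists\delta.\top &\text{if $q$ is universal,}
\end{cases}
\tag{L5}
\]
for all $q\in Q$ and $\sigma\in\Theta$. The ontology can be constructed in
polynomial time.

\subsection{Correctness of the Reduction}

\begin{lemma}\label{lem:lower}
$F,\neg F$ have a witness iff $M$ accepts.
\end{lemma}

\begin{proof}
``$\Rightarrow$''. Fix a witness. Say that a colour \emph{stores} $(q,\tau)$
if, for every $x\in Z$, some element $g_x$ of $\I_2$ has this colour, has
address $x$, and satisfies $G\sqcap A_q\sqcap A_{\tau(x)}$. We show that the
set of stored configurations contains $\alpha_0$ and is closed.

Let $d_1=e_0,e_1,\dots$ be the path in $\I_1$ provided by (L0). By (C2), $d_2$
has an $r_0$-successor, so it is in $G$ by (L1). Let $x_0$ be its address. By
(C2) and (L2), an element of $G$ with the colour of $e_k$ and address $x$ has
successors with the colour of $e_{k+1}$ and addresses $x$ and $x+1$, both in
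$G\sqcap A_{q_0}\sqcap A_\Box$. By induction, for every $k\geq1$ there are such
elements with the colour of $e_k$ and each of the addresses $x_0,\dots,x_0+k$.
Hence the colour of $e_{2^n}$ stores $\alpha_0$.

Now let a colour store $(q,\tau)$ by means of elements $g_x$. Suppose that
$\delta=(q,\tau(0),q',\sigma',\eps)$ is a transition and that $g_0$ has a
$\delta$-successor, of colour $c'$ say. By (C2), every $g_x$ has a
$\delta$-successor of colour $c'$. By (L3), this successor has address $x+\eps$
and satisfies $G\sqcap A_{q'}$. By (L4), it satisfies $A_{\sigma'}$ if $x=0$
and $A_{\tau(x)}$ otherwise. So $c'$ stores the configuration to which $\delta$
leads. By (L5), $g_0$ has a $\delta$-successor for some applicable $\delta$ if
$q$ is existential, and for every applicable $\delta$ if $q$ is universal.
Thus the set is closed.

\smallskip
``$\Leftarrow$''. Let $S$ be closed with $\alpha_0\in S$. We define an
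interpretation $\I$ with domain $S\uplus(S\times Z)$. On $S$, put a
$\delta$-edge from $\alpha$ to $\beta$ whenever $\delta$ leads from $\alpha$ to
$\beta$, and put an $r_0$-loop and an $r_1$-loop on $\alpha_0$. Lift each such
$s$-edge from $\alpha$ to $\beta$ to the $s$-edges
\[
(\alpha,x)\longrightarrow(\beta,x+\eps_s)\qquad(x\in Z),
\]
where $\eps_{r_i}=i$ and $\eps_\delta$ is the last component of $\delta$. Let
$G^\I=S\times Z$. The element $((q,\tau),x)$ gets address $x$ and, among the
names $A_p$ and $A_\theta$, satisfies exactly $A_q$ and $A_{\tau(x)}$. Finally,
let $F^\I=\{\alpha_0\}$; in the case of RIs, also let
$r^\I=\{(\alpha_0,\alpha_0)\}$. Axioms (L0)--(L2) hold because $r_0$- and
$r_1$-edges occur only at $\alpha_0$ and the pairs $(\alpha_0,x)$. Axioms (L3)
and (L4) restate the definition of a successor configuration, and (L5) holds
because $S$ is closed.

Give $\alpha$ and all pairs $(\alpha,x)$ the colour $\alpha$. There are no
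$\Sigma$-atoms, so (C1) is vacuous. For $s\in\Sigma$, the map
$x\mapsto x+\eps_s$ is a bijection. Hence $(\alpha,x)$ has the same colours as
$\alpha$ among its $s$-successors and also among its $s$-predecessors. For $u$,
(C2) is trivial within one interpretation. So we have a colouring for every
$\Lm$, and $\I_1=\I_2=\I$ with $d_1=\alpha_0$ and $d_2=(\alpha_0,0)$ is a
witness. \qed
\end{proof}

By Lemmas~\ref{lem:witness} and~\ref{lem:lower}, $F$ has an
$\Lm(\Sigma)$-definition under $\Om$ and $\top$ iff $M$ does not accept. Since
\TEXP{} is closed under complement, definition existence is \TEXP-hard. With
Lemma~\ref{lem:reduce}, this completes the proof of Theorem~\ref{thm:main}.

As in~\cite{AJMOW}, the lower bound persists if all other symbols may be used
in the definition of a nominal.

\begin{corollary}\label{cor:nominal}
If $\Lm\in\Dnr$ has nominals, then it is \TEXP-complete to decide whether
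$\{b\}$ has a definition under $\Om$ and $\top$ in the signature
$\sig(\Om)\setminus\{b\}$.
\end{corollary}

\begin{proof}
Replace every concept name $H$ in the ontology above by $\exists h_H.\{b\}$,
where $h_H$ is a new role name that we add to $\Sigma$. A witness for the new
instance becomes one for the old instance if we interpret $H$ as
$\exists h_H.\{b\}$. Conversely, let $M$ accept and take the model $\I$ above.
Call a colour \emph{$H$-positive} if some element of $H^\I$ has it. Add
$h_H$-edges from the elements of $H^\I$ to $b^\I=\alpha_0$, and from all
elements of $H$-positive colour to all pairs $(\alpha_0,x)$. Then
$\exists h_H.\{b\}$ has the extension $H^\I$. The set of colours among the
$h_H$-successors of an element is $\{\alpha_0\}$ if its colour is $H$-positive,
and empty otherwise. The set of colours among its $h_H$-predecessors is the set
of $H$-positive colours if its colour is $\alpha_0$, and empty otherwise. So
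(C2) is preserved. \qed
\end{proof}

\section{Bounds Without Ontology}\label{sec:without}

We now prove Theorem~\ref{thm:second}. Throughout, $\Lm$ is one of
$\dl{ALCO}$, $\dl{ALCHO}$, $\dl{ALCH}$, and $\dl{ALCHI}$, and $\Om$ contains no
CIs.

\subsection{Upper Bound}

A witness can be checked in time polynomial in its size and that of the input.
So the following lemma places the non-existence of separators in \NEXP.

\begin{lemma}
If $C_1,C_2$ have a witness, then they have one of exponential size.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:upper}, there is a model $\J$ of $\Om^*$ with
$c_0\in(C^*)^\J$. Let $k$ be the maximal depth of a concept in $\Xi$. Call the
elements $a_i^\J$ \emph{named}. For each element $c$ and each instance of (U4)
whose left side holds at $c$, choose a successor as demanded by the right side.
Let $V_0$ consist of $c_0$ and the named elements. For $j<k$, let $V_{j+1}$
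consist of the unnamed chosen successors of the elements of $V_j$. Each element
has $2^{O(N)}$ chosen successors, so these sets have size $2^{O(N^2)}$.

Let $\J'$ have the elements $(c,j)$ with $j\leq k$ and $c\in V_j$, and call $j$
the \emph{level}. Concept names are inherited from $\J$, and $a_i$ denotes
$(a_i^\J,0)$. For a role name $r$, put an $r$-edge from $(c,j)$ to $(c',j')$ if
$(c,c')\in r^\J$, $j'\leq j+1$, and, in case $\Lm$ has inverse roles,
$j\leq j'+1$. Then $\J'$ inherits the RIs, (U1)--(U3), and (U5) from $\J$. It
satisfies (U4) at each level $j<k$, since a chosen successor occurs at level
$j+1$ or is named. In the latter case it occurs at level $0$, and $\Lm$ has no
inverse roles.

Apply the construction in direction ``$\Leftarrow$'' of Lemma~\ref{lem:upper}
to $\J'$ and $(c_0,0)$. Axiom (U4) was used there only for $(**)$. Successors
along roles of $\Lm$ are at most one level higher, so the same induction proves
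$(**)$ at level $j$ for concepts of depth at most $k-j$. This covers the
$\Sigma$-atoms at all levels and $C_1,C_2$ at level $0$. As $\Om$ has no CIs,
nothing more is needed. \qed
\end{proof}

\subsection{Lower Bound}\label{sec:without-lower}

We reduce from \emph{oracle-3-satisfiability}, which is
\NEXP-complete~\cite{BFL}. The input is a Boolean formula
$\varphi(w,y_1,y_2,y_3)$, where $w$ is a string of $n\geq1$ variables with
three designated substrings $w_1,w_2,w_3$ of length $\ell$. A \emph{solution}
is a set $U\subseteq\{0,1\}^\ell$ such that $\varphi$ is true for all
$w\in\{0,1\}^n$ when $y_i$ is the truth value of $w_i\in U$. The question is
whether a solution exists.

We now read addresses as strings $w$. Concept names $B_1,\dots,B_\ell$ give
each element a \emph{label} in $\{0,1\}^\ell$. Let $E_i$ be the conjunction of
$\ell$ biconditionals saying that the label equals the substring $w_i$ of the
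address. For role names $s,v$ and any role name $p$, set
\begin{align*}
\Keep(p,j)&=(P_j\to\forall p.P_j)\sqcap(\neg P_j\to\forall p.\neg P_j),\\
\Flip(p,j)&=(P_j\to\forall p.\neg P_j)\sqcap(\neg P_j\to\forall p.P_j),\\
\Test&=\Add(s,0)\sqcap
  \varphi(P_0,\dots,P_{n-1},\exists s.E_1,\exists s.E_2,\exists s.E_3),\\
D&=\forall v^n.\Test\sqcap\bigsqcap_{j<n}\forall v^j.
  \Big(\Split_j\sqcap\bigsqcap_{k\neq j}\Keep(v,k)\Big).
\end{align*}
The signature $\Sigma$ contains $s$ and $B_1,\dots,B_\ell$. The rest depends on
the logic.
\begin{itemize}
\item With nominals, add $v$ to $\Sigma$ and let $\Om=\emptyset$,
$F=\forall v^n.\{b\}$, and $\Split_j=\exists v.P_j\sqcap\exists v.\neg P_j$.
\item Otherwise, add $r_0,r_1$ to $\Sigma$ and let
$\Om=\{r\sqsubseteq r_i,\ r_i\sqsubseteq v\mid i=0,1\}$,
$F=\exists r^n.\top$, and $\Split_j=\Keep(r_0,j)\sqcap\Flip(r_1,j)$.
\end{itemize}
In both cases $\Om\models F\sqcap D\sqsubseteq\bot$. So the definitions of $F$
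under $\Om$ and $F\sqcup D$ are the separators for $F,D$, and the next lemma
completes the proof of Theorem~\ref{thm:second}.

\begin{lemma}
$F,D$ have a witness iff $\varphi$ has a solution.
\end{lemma}

\begin{proof}
``$\Rightarrow$''. We first find a colour $c$ such that every address occurs at
an element of $\Test^{\I_2}$ with colour $c$. With nominals, every address
occurs at the end of a $v$-path of length $n$ from $d_2$. By (C2), all these
endpoints have the colour of $b^{\I_1}$. With RIs, take an $r$-path of length
$n$ from $d_1$ and let $c$ be the colour of its endpoint. By (C2), every word
in $\{r_0,r_1\}^n$ can be followed from $d_2$ to an element of colour $c$.
These elements satisfy $\Test$, and different words lead to different
addresses.

By (C1) and (C2), all elements of colour $c$ have the same set $U$ of labels
among their $s$-successors. An element of colour $c$ with address $w$ that
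satisfies $\Test$ is in $\exists s.E_i$ iff $w_i\in U$. So $U$ is a solution.

\smallskip
``$\Leftarrow$''. Let $U$ be a solution. Let $\I_1$ be a path $0,1,\dots,n$
whose edges belong to $r,r_0,r_1,v$. Let $b$ denote $n$, and give $n$ one new
$s$-successor with label $z$ for each $z\in U$. Let $\I_2$ have the domain
$\Delta^{\I_1}\times\{0,1\}^n$, where the first component determines the label
and the second is the address. Lift the $r_0$- and $s$-edges so that they keep
the address, and lift the $r_1$-edge from $j$ to $j+1$ so that it flips bit
$j$. Interpret $v$ as the union of $r_0$ and $r_1$, $r$ as empty, and $b$
arbitrarily. Both interpretations are models of $\Om$, and $0\in F^{\I_1}$ and
$(0,0^n)\in D^{\I_2}$. Give $e$ and all pairs $(e,w)$ the colour $e$. Since
edges are lifted along bijections, this is a colouring, also in the presence of
inverse roles. \qed
\end{proof}

\section{Conclusion}

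We have reproved the two main complexity theorems of~\cite{AJMOW} by treating
bisimulation classes as objects in their own right: as the elements of an
interpretation for the upper bounds, and as machine configurations for the
\TEXP{} lower bound. We have not addressed the other results of that article,
such as those on interpolating ontologies or on a single role name. Nor do our
proofs construct interpolants, a problem studied in~\cite{JKW25,JKW26}. It
would be interesting to know whether an interpolant can be read off directly
from a refutation of $C^*$ under $\Om^*$.

\end{document}
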